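\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ri}{\mathcal{R}^{\circ}}

\begin{document}

\title[Series-parallel matroids in envelope classes]{Series-parallel matroids in positroid and Bruhat interval envelope classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quail and Rombach showed that each positroid is the envelope of a graphic matroid. We prove that this matroid can be taken to be a direct sum of series-parallel matroids, and that no smaller class suffices. More generally, we prove that every Bruhat interval of the symmetric group is the envelope of a complete flag matroid, realized over all fields by a single $0/1$ matrix, in which every constituent is a direct sum of series-parallel matroids. For positroids, we also control the connected components, and we bound the number of series-parallel members from below by the positroid Catalan number. Finally, we show that a flag positroid is alone in its envelope class exactly when it is binary.
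\end{abstract}

\maketitle

\section{Introduction}

The matroid strata of a Grassmannian group together into open positroid varieties. Correspondingly, the ordered matroids group together into envelope classes, each of which contains one positroid~\cite{KLS,Postnikov}. In the complete flag variety, the same roles are played by the open Richardson varieties and by the Bruhat interval envelopes of Boretsky, Eur, and Williams~\cite{BEW}. The second setting contains the first, since each open positroid variety is the isomorphic image of an open Richardson variety. In both settings, one may ask how simple a member of a given class can be.

Answering a question of Knutson, Quail and Rombach~\cite{QR} found the cycle matroid of a planar graph in every positroid envelope class. They also proved that the classes with one member are those of the graphic positroids. Quail~\cite{Quail} then described the classes of the ternary positroids. For flags, Gorsky, Kim, and Sherman-Bennett~\cite{GKS} showed that the positroids of a \emph{toric} Richardson variety come from plabic forests, and so are direct sums of series-parallel matroids.

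We prove that \emph{every} Bruhat interval is the envelope of a flag matroid whose constituents are all direct sums of series-parallel matroids (Theorem~\ref{thm:main}). This flag matroid is realizable over every field, and any two consecutive constituents are the deletion and the contraction of an edge in a graph with no $K_4$ minor. Thus the existence theorem of~\cite{QR} holds with series-parallel graphs in place of planar graphs, and with any partial flag variety in place of the Grassmannian. The result is best possible in two respects. No smaller isomorphism-closed class of matroids meets every positroid envelope class (Corollary~\ref{cor:optimal}), and three consecutive constituents cannot always be obtained from one graph (Proposition~\ref{prop:three}).

For positroids we prove more. The graph of~\cite{QR} has one block for each cycle of the decorated permutation, whereas we can match the connected components of any member of the class (Theorem~\ref{thm:components}). When the permutation is a single cycle, the number of series-parallel members is at least the positroid Catalan number of Galashin and Lam~\cite{GL} (Theorem~\ref{thm:catalan}). We also extend the uniqueness theorem of~\cite{QR} to flags (Theorem~\ref{thm:unique}).

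In Section~\ref{sec:prelims}, we collect definitions and encode flags by sequences of matchings. In Section~\ref{sec:constr}, we prove the main theorem by showing that a suitable cheapest sequence gives a forest in every rank. In Section~\ref{sec:pos}, we treat positroid envelope classes. In Section~\ref{sec:unique}, we determine the Bruhat interval envelope classes with one member.

\section{Definitions and basic tools}\label{sec:prelims}

In~\ref{sec:matroids}--\ref{sec:flags}, we recall what we need about matroids and their envelopes. In~\ref{sec:histories} and~\ref{sec:networks}, we introduce the histories and networks used in the proofs.

\subsection{Matroids}\label{sec:matroids}

We follow~\cite{Oxley}. Unless we say otherwise, the ground-set is $E=[n]$ with its usual order. We write $[a,b]=\{e\in E: a\le e\le b\}$, which is empty if $a>b$. For a subspace $V\subseteq\F^E$, we let $M(V)$ be the column matroid of a matrix with row space $V$. Its cocircuits are the minimal supports of the nonzero vectors of $V$, and its dual is $M(V^\perp)$. A binary matroid equals $M(V)$ for exactly one $V\subseteq\F_2^E$.

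As in~\cite{FL}, a matroid is \emph{quasi series-parallel} if it can be built from the empty matroid by adding loops and coloops and by series and parallel extensions. The connected ones are the \emph{series-parallel} matroids, and the others are direct sums of these. The quasi series-parallel matroids are the cycle matroids of the graphs with no $K_4$ minor, so they form a minor-closed class.

\subsection{Positroid envelopes}

A \emph{positroid} is the matroid of a full-rank real matrix whose maximal minors are nonnegative. The \emph{decorated permutation} $\pi_M$ of an ordered matroid $M$ fixes the loops and the coloops, and records which are which. It sends any other element $a$ to the first $b$, in cyclic order after $a$, such that $a\in\cl\{a+1,\dots,b\}$.

Every decorated permutation belongs to exactly one positroid~\cite{Postnikov}. The positroid $P$ with $\pi_P=\pi_M$ is the \emph{envelope} of $M$, and $\Omega_P$ is the set of matroids with envelope $P$. We use the following standard facts~\cite{KLS,QR}. Two matroids have the same envelope if and only if their rank functions agree on all cyclic intervals. The envelope of a connected matroid is connected. Positroids are closed under duality, $\pi_{M^*}=\pi_M^{-1}$ with the decorations exchanged, and $\pi_{M\oplus N}=\pi_M\sqcup\pi_N$.

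\begin{thm}[Corollary 4.1 and Theorem 4.3 in~\cite{QR}]\label{thm:QR}
For a positroid $P$, the properties of being graphic, being binary, being quasi series-parallel, and satisfying $\Omega_P=\{P\}$ are equivalent.
\end{thm}

\subsection{Bruhat interval envelopes}\label{sec:flags}

A matroid $N$ is a \emph{quotient} of $M$ if $r_M-r_N$ is weakly increasing under inclusion. Equivalently, every circuit of $M$ is a union of circuits of $N$. A (complete) \emph{flag matroid} is a sequence $(M_0,\dots,M_n)$ of matroids on $E$, called its \emph{constituents}, such that $M_k$ has rank $k$ and $M_{k-1}$ is a quotient of $M_k$. A complete flag $V_0\subset\dots\subset V_n=\F^E$ \emph{realizes} the flag matroid $(M(V_k))_k$. A flag matroid is \emph{binary} if it is realized over $\F_2$. It is a \emph{flag positroid} if it is realized by a real flag in which every $V_k$ is the row space of a $k\times n$ matrix with nonnegative maximal minors.

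The \emph{first basis} of $M$ is $\{a: r_M[1,a]>r_M[1,a-1]\}$, and the \emph{last basis} is $\{b: r_M[b,n]>r_M[b+1,n]\}$. In a flag matroid, the first bases are nested, and so are the last bases. Hence there are $u,v\in S_n$ such that $M_k$ has first basis $u[k]=\{u(1),\dots,u(k)\}$ and last basis $v[k]$. For all $i$ and $k$, the $i$-th smallest element of $u[k]$ is at most the $i$-th smallest element of $v[k]$. This is the tableau criterion for $u\le v$ in Bruhat order~\cite{BB}.

The interval $[u,v]$ is the \emph{Bruhat interval envelope} of the flag matroid~\cite[Definition 7.4]{BEW}. We let $\Omega_{u,v}$ be the set of flag matroids with this envelope. The flags over $\F$ that realize members of $\Omega_{u,v}$ form the \emph{open Richardson variety} $\Ri_{u,v}(\F)$. If $(M_0,\dots,M_n)\in\Omega_{u,v}$, then its dual $(M_n^*,\dots,M_0^*)$ lies in $\Omega_{vw_0,uw_0}$, where $w_0(i)=n+1-i$. We write $\ell(u)$ for the number of inversions of $u$.

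\begin{thm}[\cite{BB,Deodhar} for (i), \cite{MR} for (ii)]\label{thm:facts}
Let $u\le v$.
\begin{itemize}
\item[(i)] The number $|\Ri_{u,v}(\F_q)|$ is a polynomial $R_{u,v}(q)$ of degree $\ell(v)-\ell(u)$ with nonzero constant term.
\item[(ii)] The class $\Omega_{u,v}$ contains a flag positroid.
\end{itemize}
\end{thm}

\subsection{Matchings and histories}\label{sec:histories}

A \emph{matching} is a subset of $E\times E$ whose pairs have distinct left entries and distinct right entries. We also view it as a bijection from its left entries to its right entries. A pair $(a,b)$ is an \emph{arc} if $a\le b$, and a \emph{gap} if $a>b$. We identify an arc with the interval $[a,b]$. A matching is \emph{proper} if it consists of arcs. The only proper matching from a set $X$ to itself is the identity $\iota_X$.

For matchings $\sigma,\tau$ with the same left entries and the same right entries, let
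\[
d(\sigma,\tau)=|\sigma|-\cyc(\tau^{-1}\sigma),
\]
where $\cyc$ counts cycles. This is the least number of exchanges of two right entries that turn $\sigma$ into $\tau$. So $d$ is a metric, and it is unchanged when the same pairs are added to both matchings.

\begin{defi}
Let $\mu$ be a proper matching, and let $g=(\alpha,\beta)\notin\mu$ be a pair such that $\mu+g:=\mu\cup\{g\}$ is a matching. A \emph{chain for $g$ in $\mu$}, of length $m\ge0$, is a sequence of arcs $I_j=(a_j,b_j)\in\mu$, $1\le j\le m$, such that, with $b_0=\beta$ and $a_{m+1}=\alpha$,
\[
a_1<\dots<a_{m+1},\qquad b_0<\dots<b_m,\qquad a_{j+1}\le b_j\quad(0\le j\le m).
\]
Its \emph{result} is the proper matching $\mu'$ obtained from $\mu$ by removing $I_1,\dots,I_m$ and adding the arcs $C_j=(a_{j+1},b_j)$, $0\le j\le m$. The chain is \emph{irredundant} if $b_{j-1}<a_{j+1}$ for $1\le j\le m$.
\end{defi}

We keep the notation $I_j,C_j$ throughout. Note that $d(\mu+g,\mu')=m$. An interval $J$ contains a consecutive set of the $C_j$, and it contains $I_j$ exactly when it contains $C_{j-1}$ and $C_j$. Therefore
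\begin{equation}\label{eq:chain}
\#\{j:C_j\subseteq J\}-\#\{j:I_j\subseteq J\}=
\begin{cases}1,&\text{if $J$ contains some $C_j$,}\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{defi}
Let $u\le v$, and put $g_t=(u(t),v(t))$. A \emph{history} for $(u,v)$ is a sequence $H=(\mu_0,\dots,\mu_n)$ such that $\mu_0=\emptyset$ and each $\mu_t$ is the result of a chain for $g_t$ in $\mu_{t-1}$. We write $m_t$ for the length of this chain, and $\cost(H)=\sum_t m_t$. The history is \emph{irredundant} if all of its chains are.
\end{defi}

In a history, $\mu_t$ is a proper matching from $u[t]$ to $v[t]$, and so $\mu_n=\iota_E$.

We now attach a matching to a matroid $M$. Let $h_M(X)=r_M(E)-r_M(E\setminus X)$, so that $h_{M(V)}(X)=\dim(V\cap\F^X)$. For $a\le b$, let
\[
\varepsilon_M(a,b)=h_M[a,b]-h_M[a+1,b]-h_M[a,b-1]+h_M[a+1,b-1].
\]
These integers are nonnegative by submodularity. Their sum over $b$ is $r_M[1,a]-r_M[1,a-1]$, and their sum over $a$ is $r_M[b,n]-r_M[b+1,n]$. Hence $\varepsilon_M$ is the indicator function of a proper matching $\mu(M)$ from the first basis to the last basis, and $h_M[a,b]$ counts the arcs of $\mu(M)$ inside $[a,b]$.

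Since $h_{M^*}(X)=|X|-r_M(X)$, we have $(a,b)\in\mu(M^*)$ exactly when $b\ge a$ is least such that $a\in\cl[a+1,b]$. Together with duality, this gives
\begin{equation}\label{eq:perm}
\begin{aligned}
\mu(M^*)&=\{(a,\pi_M(a)): a<\pi_M(a)\text{ or $a$ is a loop}\},\\
\mu(M)&=\{(\pi_M(b),b): \pi_M(b)<b\text{ or $b$ is a coloop}\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:history}
If $(M_0,\dots,M_n)\in\Omega_{u,v}$, then $(\mu(M_0),\dots,\mu(M_n))$ is a history for $(u,v)$.
\end{lemma}

\begin{proof}
The function $\delta=h_{M_t}-h_{M_{t-1}}$ is weakly increasing, with $\delta(\emptyset)=0$ and $\delta(E)=1$. List the minimal intervals on which $\delta=1$ from left to right as $C_j=[a_{j+1},b_j]$, $0\le j\le m$, and put $I_j=[a_j,b_j]$. On intervals, $\delta$ is given by~\eqref{eq:chain}. So $\varepsilon_{M_t}-\varepsilon_{M_{t-1}}$ equals $1$ on each $C_j$, equals $-1$ on each $I_j$, and vanishes elsewhere. Thus $\mu(M_t)$ arises from $\mu(M_{t-1})$ by replacing the $I_j$ with the $C_j$. Comparing entries shows that $(a_{m+1},b_0)=g_t$.
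\end{proof}

We call this the history of the flag matroid, or of any flag that realizes it. For a proper matching $\mu$, a basis $(z_I)_{I\in\mu}$ of $V$ is \emph{adapted} if the first and last nonzero positions of each $z_I$ are the two ends of $I$. In that case $V\cap\F^{[a,b]}$ is spanned by the $z_I$ with $I\subseteq[a,b]$, because the outermost ends in a linear combination cannot cancel. In particular, $\mu(M(V))=\mu$.

\begin{lemma}\label{lem:hyperplane}
Let $\mu'$ be the result of a chain in $\mu$, and let $(z_I)_{I\in\mu'}$ be an adapted basis of $V$. A hyperplane $U=\ker\varphi$ of $V$ satisfies $\mu(M(U))=\mu$ if and only if $\varphi(z_{C_j})\ne0$ for all $j$, and $\varphi(z_I)=0$ for all $I\in\mu'$ that contain no $C_j$. Every such $U$ has an adapted basis.
\end{lemma}

\begin{proof}
For an interval $J$, we have $U\cap\F^J\ne V\cap\F^J$ exactly when $\varphi(z_I)\neq0$ for some $I\subseteq J$. By~\eqref{eq:chain}, $\mu(M(U))=\mu$ if and only if this happens for precisely the intervals that contain some $C_j$. Since no $C_j$ contains another, this is the stated condition.

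To obtain an adapted basis of $U$, assign to $I_j$ a combination of $z_{C_{j-1}}$ and $z_{C_j}$, with nonzero coefficients, that lies in $U$. To $I\in\mu\cap\mu'$, assign $z_I$ if $I$ contains no $C_j$. Otherwise, assign $z_I$ minus a suitable multiple of some $z_{C_j}$ with $C_j\subset I$. This does not change the ends, since $I$ and $C_j$ belong to the same matching.
\end{proof}

By descending along a flag from the standard basis of $\F^E$, we see that every subspace has an adapted basis. We can also count flags. Let $f(H)$ be the number of pairs $(t,I)$ such that $I\in\mu_{t-1}\cap\mu_t$ contains an arc of $\mu_t\setminus\mu_{t-1}$. These pairs index the unconstrained values of $\varphi$ in Lemma~\ref{lem:hyperplane}. Choosing $V_{n-1},\dots,V_0$ in turn, we obtain
\begin{equation}\label{eq:count}
R_{u,v}(q)=\sum_{H}(q-1)^{\cost(H)}q^{f(H)},
\end{equation}
where the sum is over all histories for $(u,v)$. This is a form of Deodhar's formula~\cite{Deodhar}.

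\subsection{Networks}\label{sec:networks}

The \emph{network} $D(H)$ of a history $H$ is the directed graph on $\mu_0\cup\dots\cup\mu_n$ with edges $I_j\to C_{j-1}$ and $I_j\to C_j$ for every arc $I_j$ of every chain. The partner of a left entry can only decrease along a history, so a removed arc never returns. Hence every vertex has out-degree two, except for the sinks $(e,e)$, which we identify with the elements $e\in E$. We let $D_k$ be the subgraph induced by the vertices reachable from $\mu_k$. Its sources are the arcs of $\mu_k$.

For a vertex $I$, let $y_I\in\mathbb{Z}^E$ count the directed paths from $I$ to each sink. Then
\begin{equation}\label{eq:sum}
y_{I_j}=y_{C_{j-1}}+y_{C_j}.
\end{equation}
By induction on $|I|$, the vector $y_I$ is supported in $I$ and equals $1$ at both ends of $I$. Let $Y_k$ be the matrix with rows $y_I$, $I\in\mu_k$. Over any field, these rows are an adapted basis of their span, and the spans are nested by~\eqref{eq:sum}. So they form a flag in $\Ri_{u,v}(\F)$ with history $H$, which we call the \emph{flag of $H$}.

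We call a directed graph a forest, or a tree, if its underlying graph is one. The next lemma is a version, without a planar embedding, of the known correspondence between plabic trees and series-parallel positroids (see~\cite{SW}).

\begin{lemma}\label{lem:forest}
Let $D$ be a directed forest. Assign each row and each column of a matrix $Y$ to a vertex of $D$. Let an entry be $1$ if there is a directed path, possibly trivial, from the vertex of its row to the vertex of its column, and $0$ otherwise.
\begin{itemize}
\item[(i)] The matrix $Y$ is totally unimodular, and its column matroid is quasi series-parallel.
\item[(ii)] Suppose that $D$ is a tree, that the rows are its sources and the columns are its sinks, and that every vertex other than a sink has out-degree at least two. Then the column matroid is connected.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We claim that $Y$ can be reduced to the empty matrix by repeatedly deleting a row or column that is zero, a unit vector, or a copy of another. We use induction on the total number of vertices, rows, and columns. Let $x$ be a vertex of degree at most one. After reversing $D$ and transposing $Y$ if necessary, no edge enters $x$. Two rows at $x$ are equal, so assume that there is at most one. A column at $x$ is then zero or a unit vector, so assume that there is none. Now a row at $x$ is zero if $x$ is isolated, and otherwise it can be moved to the neighbor of $x$ without changing $Y$. We may then delete $x$. This proves the claim.

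Undoing these deletions preserves total unimodularity. In the matroid of $[\,\mathrm{Id}\mid Y\,]$, restoring a column adds a loop or a parallel element, and restoring a row adds a coloop or a series element. The column matroid of $Y$ is a restriction of this matroid.

(ii) Write $y_s$ for the row of a source $s$. Fix $s$, and consider a combination $\sum\lambda_{x}y_{x}$ with $\lambda_x\ne0$ for some source $x\ne s$. Choose such an $x$ as far from $s$ as possible. By the assumption on out-degrees, there is a directed path from $x$ to a sink $e$ that always moves away from $s$. A directed path from another source to $e$ avoids $x$, so that source is farther from $s$ than $x$ is. Hence the combination equals $\lambda_x\neq0$ at $e$, while $y_s$ vanishes at $e$.

It follows that the support of each $y_s$ is a cocircuit. So the sinks reachable from any one vertex lie in one component of the matroid. Adjacent vertices reach a common sink, and therefore there is only one component.
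\end{proof}

\section{Series-parallel constructions}\label{sec:constr}

In this section, we find a history for which all of the graphs $D_k$ are forests. The whole network cannot always be made a forest, as Example~\ref{ex:six} shows. We begin with a lemma that extracts a chain from a shortest route between two matchings.

\begin{lemma}\label{lem:key}
Let $\sigma=\mu\sqcup G\sqcup\{g\}$ be a matching, where $\mu$ is proper and $G$ is a set of gaps. Let $\tau$ be a proper matching with the same left and right entries as $\sigma$. Then there is an irredundant chain for $g$ in $\mu$ whose length $m$ and result $\mu'$ satisfy
\[
d(\sigma,\tau)=m+d(\mu'\cup G,\tau).
\]
\end{lemma}

\begin{proof}
Let $g=(\alpha,\beta)$, and let $(\alpha,\alpha_1,\dots,\alpha_l)$ be the cycle of $\tau^{-1}\sigma$ through $\alpha$. Put $\beta_i=\sigma(\alpha_i)$ for $1\le i\le l$, and put $\beta_0=\beta$ and $\alpha_{l+1}=\alpha$. Then $(\alpha_{i+1},\beta_i)\in\tau$, so $\alpha_{i+1}\le\beta_i$ for $0\le i\le l$.

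We may therefore choose a shortest subsequence $(a_1,b_1),\dots,(a_m,b_m)$ of the sequence $(\alpha_1,\beta_1),\dots,(\alpha_l,\beta_l)$ such that $a_{j+1}\le b_j$ for $0\le j\le m$, where $b_0=\beta$ and $a_{m+1}=\alpha$. No term can be omitted, so
\[
a_j\le b_{j-1}<a_{j+1}\le b_j\qquad(1\le j\le m).
\]
Thus the chosen pairs are arcs. They lie in $\mu$, and they form an irredundant chain.

Put $a_0=\alpha$. When $\sigma$ is replaced by $\mu'\cup G$, the permutation $\tau^{-1}\sigma$ changes only in that each $a_{j+1}$ is now sent to the old successor of $a_j$. The elements $a_0,\dots,a_m$ occur in this order on the old cycle, so that cycle splits into $m+1$ cycles.
\end{proof}

It is convenient to compare histories with a larger family of sequences. A \emph{schedule} for $(u,v)$ is any sequence $(\mu_0,\dots,\mu_n)$ in which $\mu_t$ is a proper matching from $u[t]$ to $v[t]$. Its \emph{cost} is $\sum_t d(\mu_{t-1}+g_t,\mu_t)$. A history is a schedule, and the two notions of cost agree. Schedules exist whenever $u\le v$, by the tableau criterion.

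\begin{lemma}\label{lem:schedule}
For every schedule, there is an irredundant history of no greater cost.
\end{lemma}

\begin{proof}
For $t=1,\dots,n$ in turn, apply Lemma~\ref{lem:key} with $\mu=\mu_{t-1}$, $G=\emptyset$, $g=g_t$, and $\tau=\mu_t$, and replace $\mu_t$ by $\mu'$. The $t$-th term of the cost drops by $d(\mu',\mu_t)$. By the triangle inequality, the next term, if there is one, rises by at most this amount.
\end{proof}

In particular, some irredundant history has minimum cost among all schedules. We call such a history \emph{optimal}.

\begin{lemma}\label{lem:optimal}
If $H$ is an optimal history, then $D_k$ is a forest for every $k$.
\end{lemma}

\begin{proof}
Fix $k$. Color the vertices of $D_k$ red and the other vertices of $D(H)$ blue. For $t\ge k$, write $\mu_t=\rho_t\sqcup\lambda_t$, where $\rho_t$ is red and $\lambda_t$ is blue. Then $\rho_k=\mu_k$ and $\rho_n=\iota_X$, where $X$ is the set of sinks of $D_k$. We will rebuild the red part of $H$ while keeping the blue part.

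Consider the chain $I_1,\dots,I_m$ of a step $t>k$, and let $L_t$ be the number of its red arcs. A new arc $C_j$ is red exactly when it has a red in-neighbor. So the step replaces each maximal run $I_i,\dots,I_j$ of red arcs by the red arcs $C_{i-1},\dots,C_j$. To this run we assign the pair $(a_{j+1},b_{i-1})$. It is a gap, since irredundancy gives $b_{i-1}<a_{i+1}\le a_{j+1}$. Let $G_t$ be the set of gaps assigned to the runs of step $t$. Then $\rho_{t-1}\cup G_t$ is a matching with the same entries as $\rho_t$.

Let $I_{j_1},\dots,I_{j_p}$ be the blue arcs of the chain, in order, and put $j_0=0$ and $j_{p+1}=m+1$. A cyclic shift of the right entries of $g_t,I_{j_1},\dots,I_{j_p}$ gives the pairs $(a_{j_{i+1}},b_{j_i})$, $0\le i\le p$. Those with $j_{i+1}=j_i+1$ are the new blue arcs, and the others are the gaps in $G_t$. Hence
\begin{equation}\label{eq:blue}
d(\lambda_{t-1}+g_t,\ \lambda_t\cup G_t)=m_t-L_t.
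\end{equation}

The matching $\sigma=\mu_k\cup G_{k+1}\cup\dots\cup G_n$ is a permutation of $X$. Apply Lemma~\ref{lem:key} with $\tau=\iota_X$ to its gaps one at a time, taking first those of $G_{k+1}$, then those of $G_{k+2}$, and so on. The lengths of the chains obtained add up to $d(\sigma,\iota_X)$. Put $\rho'_k=\mu_k$, and let $\rho'_t$ be the proper matching reached once $G_t$ has been treated. It has the same entries as $\rho_t$, and
\begin{equation}\label{eq:red}
\sum_{t>k}d(\rho'_{t-1}\cup G_t,\ \rho'_t)\le d(\sigma,\iota_X)=|X|-\cyc(\sigma).
\end{equation}

Define a schedule by keeping $\mu_t$ for $t\le k$ and taking $\lambda_t\cup\rho'_t$ for $t>k$. For $t>k$, we bound the $t$-th term of its cost by passing through the matching $\lambda_t\cup G_t\cup\rho'_{t-1}$. Let $L=\sum_{t>k}L_t$. By~\eqref{eq:blue} and~\eqref{eq:red}, the schedule costs at most $\cost(H)-L+|X|-\cyc(\sigma)$. Since $H$ is optimal,
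\[
L\le|X|-\cyc(\sigma).
\]

Let $c$ be the number of components of $D_k$. Every vertex $(a,b)$ has directed paths to the sinks $a$ and $b$. So the two entries of an arc of $\mu_k$ lie in the same component. The same holds for the gap $(a_{j+1},b_{i-1})$ of a run, because the run connects $C_{i-1}$ to $C_j$. Thus the sinks of each component form a non-empty union of cycles of $\sigma$, and $c\le\cyc(\sigma)$.

Finally, $D_k$ has $L+|X|$ vertices and $2L$ edges, and we have shown that $2L\le L+|X|-c$. Therefore $D_k$ is a forest.
\end{proof}

\begin{example}\label{ex:six}
Let $u=135246$ and $v=462513$, and write $ab$ for the pair $(a,b)$. The pairs $g_t$ are $14,36,52,25,41,63$. At each step there is exactly one chain, so the only history is
\begin{gather*}
\mu_1=\{14\},\qquad \mu_2=\{14,36\},\qquad \mu_3=\{12,34,56\},\\
\mu_4=\{12,34,56,25\},\qquad \mu_5=\{11,22,34,45,56\},\qquad\mu_6=\iota_E.
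\end{gather*}
Its network has $13$ vertices and $14$ edges, so it is not a forest, although each $D_k$ is. We have
\[
Y_2=\begin{pmatrix}1&1&1&1&0&0\\0&0&1&1&1&1\end{pmatrix},\qquad
Y_4=\begin{pmatrix}1&1&0&0&0&0\\0&0&1&1&0&0\\0&0&0&0&1&1\\0&1&0&1&1&0\end{pmatrix},
\]
and $Y_3$ consists of the first three rows of $Y_4$. The matroids of $Y_2$, $Y_3$, and $Y_4$ are those of a triangle with doubled edges, three disjoint digons, and $K_{2,3}$, respectively.
\end{example}

\begin{thm}\label{thm:main}
For all $u\le v$ in $S_n$, there is a flag matroid $(M_0,\dots,M_n)\in\Omega_{u,v}$ with the following properties.
\begin{itemize}
\item[(i)] Every $M_k$ is quasi series-parallel.
\item[(ii)] There is an $n\times n$ matrix $A$ with entries in $\{0,1\}$ such that, for every $k$, the first $k$ rows of $A$ have all maximal minors in $\{0,\pm1\}$ and realize $M_k$ over every field.
\item[(iii)] For every $k\geq1$, there is a quasi series-parallel matroid $Q_k$ on $E\cup\{0\}$ such that $Q_k\setminus0=M_k$ and $Q_k/0=M_{k-1}$.
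\end{itemize}
\end{thm}

\begin{proof}
Let $H$ be an optimal history. By Lemmas~\ref{lem:optimal} and~\ref{lem:forest}, each $Y_k$ is totally unimodular, and its matroid $M_k$ is quasi series-parallel and independent of the field. The flag of $H$ realizes $(M_0,\dots,M_n)$, which therefore lies in $\Omega_{u,v}$. This proves (i).

For (ii), let row $t$ of $A$ be $y_{C_0}$, where $C_0$ is the first arc created at step $t$. This is a row of $Y_t$, so its entries are $0$ or $1$. By~\eqref{eq:sum}, this vector and the rows of $Y_{t-1}$ generate the same lattice as the rows of $Y_t$. By induction, the first $k$ rows of $A$ are obtained from $Y_k$ by multiplying with an integer matrix of determinant $\pm1$.

For (iii), let $C_0,\dots,C_m$ be the arcs created at step $k$. They lie in distinct components of $D_k$. Indeed, if $m\ge1$, then the forest $D_{k-1}$ contains both $D_k$ and the path $C_0,I_1,C_1,\dots,I_m,C_m$, which has no edge in $D_k$. So adding to $D_k$ a new sink $0$ and all edges $C_j\to0$ gives a forest. This adds a column to $Y_k$, with ones in the rows $C_0,\dots,C_m$ and zeros elsewhere. By Lemma~\ref{lem:forest}, the resulting matroid $Q_k$ is quasi series-parallel, and $Q_k\setminus0=M_k$. Over $\F_2$, a sum of rows vanishes in the new column exactly when it uses an even number of the $C_j$. By~\eqref{eq:sum}, these sums form the row space of $Y_{k-1}$. Hence $Q_k/0=M_{k-1}$.
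\end{proof}

The proof gives a polynomial-time construction. A schedule costs at most $\binom n2$. Whenever some $D_k$ of an irredundant history has a cycle, the proofs of Lemmas~\ref{lem:optimal} and~\ref{lem:schedule} produce a strictly cheaper irredundant history.

Every open projected Richardson variety in a partial flag variety is the image of an open Richardson variety under the map that forgets subspaces~\cite{KLS2}. This gives the following consequence.

\begin{cor}
In every variety of partial flags in $\F^n$, each open projected Richardson variety contains a flag whose subspaces all have quasi series-parallel matroids.
\end{cor}

\section{Positroid envelope classes}\label{sec:pos}

In this section, we specialize to the Grassmannian and refine Theorem~\ref{thm:main} there. Fix a positroid $P$ of rank $k$, and let $\pi=\pi_P$. Let $v\in S_n$ list the last basis of $P$ in increasing order, followed by its complement in increasing order, and let $u=\pi v$. By~\eqref{eq:perm}, $\mu(P)=\{g_1,\dots,g_k\}$, and $\mu(P^*)$ consists of the reverses of $g_{k+1},\dots,g_n$. The next lemma is due to Knutson, Lam, and Speyer~\cite{KLS}. We include a proof in our notation.

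\begin{lemma}\label{lem:proj}
We have $u\le v$, and over any field the map $(V_0,\dots,V_n)\mapsto V_k$ is a bijection from $\Ri_{u,v}(\F)$ to $\{V: M(V)\in\Omega_P\}$. In every history for $(u,v)$, the first $k$ chains are empty.
\end{lemma}

\begin{proof}
Let $M(V)\in\Omega_P$, and define a flag through $V$ by
\begin{equation}\label{eq:lift}
V_t=V\cap\F^{[1,v(t)]}\quad(1\le t\le k),\qquad V_t^\perp=V^\perp\cap\F^{[v(t+1),n]}\quad(k\le t<n).
\end{equation}
Adapted bases of $V$ and $V^\perp$ show that $M(V_t)$ has first basis $u[t]$ and last basis $v[t]$. So the flag lies in $\Ri_{u,v}(\F)$. Taking $V$ to be a realization of $P$ shows that $u\le v$.

A non-empty chain at step $t$ needs an earlier right entry larger than $v(t)$, so the first $k$ chains of any history are empty. Hence every flag in $\Ri_{u,v}(\F)$ has $\mu(M(V_k))=\mu(P)$. In the history of the dual flag, the first $n-k$ left entries arrive in decreasing order. Those chains are therefore empty too, and $\mu(M(V_k)^*)=\mu(P^*)$. By~\eqref{eq:perm}, $M(V_k)\in\Omega_P$. Finally, with $V=V_k$, each left side in~\eqref{eq:lift} is contained in the right side and has the same dimension. So $V_k$ determines the flag.
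\end{proof}

Theorem~\ref{thm:main} and Lemma~\ref{lem:proj} already show that $\Omega_P$ has a quasi series-parallel member. In this case, we can also identify the cheapest histories. For a history $H$, let $\sigma_t=\mu_t\cup\{g_{t+1},\dots,g_n\}$. This is a permutation of $E$, with $\sigma_k=\pi^{-1}$ and $\sigma_n=\iota_E$.

\begin{lemma}\label{lem:geodesic}
Suppose that $\pi$ has no fixed points. Then the minimum cost of a history for $(u,v)$ is $n-\cyc(\pi)$. For every history $H$ of this cost, $D(H)=D_k$ is a forest, and the sets of sinks of its components are the cycles of $\pi$.
\end{lemma}

\begin{proof}
Since $d(\sigma_{t-1},\sigma_t)=m_t$, every history costs at least $d(\pi^{-1},\iota_E)=n-\cyc(\pi)$. The pairs $g_{k+1},\dots,g_n$ are gaps, so repeated use of Lemma~\ref{lem:key} with $\tau=\iota_E$ attains this bound.

Let $H$ attain it. The chains after step $k$ are non-empty, so $D(H)=D_k$. The two entries of each $g_t$ lie in the same component, so the sinks of each component form a non-empty union of cycles of $\pi$. The network has $n+\cost(H)$ vertices and $2\cost(H)$ edges, and the difference of these numbers is $\cyc(\pi)$. It is therefore a forest with exactly $\cyc(\pi)$ components.
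\end{proof}

\begin{lemma}\label{lem:connected}
If $P$ is connected, then $\Omega_P$ contains a series-parallel matroid.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$, so that $\pi$ has no fixed points. Let $H$ have cost $n-\cyc(\pi)$. A \emph{shortcut} is a new edge $I\to C$, where $C\subset I$ and, for some $t>k$, we have $I\in\mu_{t-1}\cap\mu_t$ and $C\in\mu_t\setminus\mu_{t-1}$. Let $D^+$ be $D(H)$ together with all shortcuts. We first show that $D^+$ is connected.

Each cycle of each $\sigma_t$ lies in one component of $D^+$. Two disjoint sets $Z$ and $W$ \emph{cross} if $Z$ meets more than one of the maximal cyclic intervals of $E$ that avoid $W$. We claim that, for $t\ge k$, cycles of $\sigma_t$ in different components of $D^+$ do not cross. This holds for $t=n$, and we use downward induction.

Let $t>k$. Since $H$ has minimum cost, $\cyc(\sigma_t)=\cyc(\sigma_{t-1})+m_t$. So the arcs $C_0,\dots,C_m$ of step $t$ lie on distinct cycles $Z_0,\dots,Z_m$ of $\sigma_t$. Their union $Z$ is a cycle of $\sigma_{t-1}$, and the other cycles are unchanged. Suppose that $Z$ crosses a cycle $W$ in another component. No $Z_j$ crosses $W$, so some $Z_j$ lies strictly between two elements $w<w'$ that are consecutive in $W$. The cycle $W$ uses a pair $I=(a,b)$ of $\sigma_t$ with $a\le w<w'\le b$. This pair is an arc, and it is not one of $C_0,\dots,C_m$, so $I\in\mu_{t-1}\cap\mu_t$. Then $I\to C_j$ is a shortcut between different components of $D^+$, which is impossible. This proves the claim.

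Start from the cycles of $\pi$, and merge crossing sets until no two cross. A set that crosses neither of two crossing sets does not cross their union. So, by the claim for $t=k$, we only ever merge sets in the same component of $D^+$. If $D^+$ is disconnected, we end with a non-crossing partition with at least two blocks, and one block $X$ is an interval. By Lemma~\ref{lem:geodesic}, every row of $Y_k$ is supported in $X$ or in $E\setminus X$. The matroid of $Y_k$ agrees with $P$ on cyclic intervals, so $r_P(X)+r_P(E\setminus X)=k$. This contradicts the connectivity of $P$.

We can therefore add shortcuts to the forest $D(H)$ to obtain a tree $D$. Redefine the vectors $y_I$ by counting paths in $D$. A shortcut leads to an arc that avoids both ends of $I$, so $(y_I)_{I\in\mu_t}$ is still an adapted basis of its span $V_t$. Moreover, $y_I\in V_t$ for every $I\in\mu_0\cup\dots\cup\mu_t$. This follows by induction on $|I|$, because if $I\notin\mu_t$, then $y_I$ is a sum over the out-neighbors of $I$, which are smaller arcs in the same union. Hence the $V_t$ form a flag in $\Ri_{u,v}(\F)$, and $M(V_k)\in\Omega_P$ by Lemma~\ref{lem:proj}. The sources of $D$ are the arcs of $\mu_k$, and its sinks are the elements of $E$. By Lemma~\ref{lem:forest}, $M(V_k)$ is series-parallel.
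\end{proof}

\begin{thm}\label{thm:components}
For every ordered matroid $M$, there is a quasi series-parallel matroid that has the same positroid envelope as $M$ and whose connected components have the same ground-sets as those of $M$.
\end{thm}

\begin{proof}
The envelope of each component of $M$ is connected. By Lemma~\ref{lem:connected}, we can replace each component by a series-parallel matroid with the same decorated permutation. This does not change $\pi_M$.
\end{proof}

\begin{cor}\label{cor:optimal}
An isomorphism-closed class of matroids meets every positroid envelope class if and only if it contains every quasi series-parallel matroid.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:components}. For necessity, note that inserting a zero column, or repeating a column next to itself, keeps the maximal minors of a matrix nonnegative. By duality, every quasi series-parallel matroid is therefore isomorphic to a positroid. By Theorem~\ref{thm:QR}, that positroid is alone in its class.
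\end{proof}

Suppose that $\pi$ is an $n$-cycle, where $n\ge2$. By Lemma~\ref{lem:proj}, $R_{u,v}(q)$ counts the $\F_q$-points of the open positroid variety of $P$. The \emph{positroid Catalan number} $\Cat(P)$ is the value of $R_{u,v}(q)/(q-1)^{n-1}$ at $q=1$. For the uniform matroid $U^k_n$ with $\gcd(k,n)=1$, it equals $\frac1n\binom nk$~\cite{GL}.

\begin{thm}\label{thm:catalan}
If $\pi_P$ is an $n$-cycle and $n\geq 2$, then $\Omega_P$ contains at least $\Cat(P)$ series-parallel matroids.
\end{thm}

\begin{proof}
By~\eqref{eq:count} and Lemma~\ref{lem:geodesic}, exactly $\Cat(P)$ histories have cost $n-1$, and their networks are trees. By Lemmas~\ref{lem:forest} and~\ref{lem:proj}, each of them gives a series-parallel member of $\Omega_P$. Their flags over $\F_2$ are distinct. By Lemma~\ref{lem:proj}, the subspaces $V_k$ are distinct, and hence so are the binary matroids $M(V_k)$.
\end{proof}

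\begin{rmk}
In Theorem~\ref{thm:main}, one cannot prescribe the positroid envelopes of two constituents, even when these envelopes belong to a flag positroid. A binary member of $\Omega_{U^2_5}$ has parallel classes $\{e\}$, $\{e+1,e+3\}$, and $\{e+2,e+4\}$ for some $e$ modulo $5$. Dually, a binary member of $\Omega_{U^3_5}$ has circuits $\{e',e'+1,e'+3\}$ and $\{e',e'+2,e'+4\}$ for some $e'$. If the first matroid is a quotient of the second, then both circuits meet all three parallel classes. This forces $e=e'$, in which case neither does.
\end{rmk}

\section{Binary flag positroids}\label{sec:unique}

In this section, we extend Theorem~\ref{thm:QR} to flags. The equivalence of (iv) and (v) below is known. Each says that $\Ri_{u,v}(\mathbb{C})$ is a torus, by~\cite[Section 2]{MT} and~\cite[Theorem 1.2]{GKS}. That the constituent positroids are then quasi series-parallel was also shown in~\cite{GKS}, and we recover this along the way. Note that (i) concerns all flag matroids, whether or not they are realizable.

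\begin{thm}\label{thm:unique}
For $u\le v$ in $S_n$, the following are equivalent.
\begin{itemize}
\item[(i)] The class $\Omega_{u,v}$ has exactly one member.
\item[(ii)] The class $\Omega_{u,v}$ contains a binary flag positroid.
\item[(iii)] There is exactly one history for $(u,v)$.
\item[(iv)] $R_{u,v}(q)=(q-1)^{\ell(v)-\ell(u)}$.
\item[(v)] The Bruhat interval $[u,v]$ is a lattice.
\end{itemize}
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$. The only member is a flag positroid by Theorem~\ref{thm:facts}, and it is binary by Theorem~\ref{thm:main}.

\smallskip
$(ii)\Rightarrow(iii)$. For a hyperplane $U=\ker\varphi$ of a subspace $V\subseteq\F^E$, let $Q(U,V)$ be the matroid of $\{(\varphi(x),x):x\in V\}$ on $\{0<1<\dots<n\}$. Its bases are the bases of $M(V)$ and the sets $B\cup\{0\}$, where $B$ is a basis of $M(U)$. So it depends only on $M(U)$ and $M(V)$.

Let $(P_0,\dots,P_n)\in\Omega_{u,v}$ be a binary flag positroid, with a nonnegative real realization $(V_t)$ and history $(\mu_t)$. Suppose that another history $(\mu'_t)$ first differs from $(\mu_t)$ at step $k$. The matroid $Q=Q(V_{k-1},V_k)$ is binary, since it can also be computed from the binary realization. It is a positroid, since for a suitable scaling of $\varphi$ its maximal minors are those of $V_k$ and $V_{k-1}$. By Theorem~\ref{thm:QR}, $\Omega_Q=\{Q\}$.

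The matchings $\mu_k$ and $\mu'_k$ have the same entries. So, by~\eqref{eq:perm}, $\mu'_k$ and $\mu(P_k^*)$ together define a decorated permutation. Let $V'$ realize its positroid, so that
\[
\mu(M(V'))=\mu'_k,\qquad \mu(M(V')^*)=\mu(P_k^*).
\]
By Lemma~\ref{lem:hyperplane}, $V'$ has a hyperplane $U'$ with $\mu(M(U'))=\mu_{k-1}$. Let $Q'=Q(U',V')$. A cyclic interval that avoids $0$ is an interval $J\subseteq E$, and its rank in $Q'$ is $|J|-h_{M(V')^*}(J)$. A cyclic interval that contains $0$ is the complement of an interval $J\subseteq E$, and its rank is $k-h_{M(U')}(J)$. These ranks are the same as in $Q$, so $Q'\in\Omega_Q$. But $Q'\setminus0\ne Q\setminus0$, which is a contradiction.

\smallskip
$(iii)\Leftrightarrow(iv)$. If $H$ is the only history, then $R_{u,v}(q)=(q-1)^{\cost(H)}q^{f(H)}$ by~\eqref{eq:count}. Theorem~\ref{thm:facts} gives $f(H)=0$ and $\cost(H)=\ell(v)-\ell(u)$. For the converse, put $q=2$ in~\eqref{eq:count}.

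\smallskip
$(iii)\Rightarrow(i)$. The only history $H$ is optimal, and we have just seen that $f(H)=0$. Let $(M_0,\dots,M_n)$ be the flag matroid that it gives in Theorem~\ref{thm:main}. Take any flag in $\Ri_{u,v}(\mathbb{R})$, and construct adapted bases of its subspaces as in the proof of Lemma~\ref{lem:hyperplane}. Since $f(H)=0$, the vector of an arc is never modified. So the basis vectors are weighted path counts in $D(H)$, for some nonzero edge weights.

On the forest $D_k$, there are nonzero scalars $x_I$ such that each edge $I\to J$ has weight $x_J/x_I$. Hence the weighted matrix differs from $Y_k$ only by scaling rows and columns, and the flag realizes $(M_0,\dots,M_n)$. By Theorem~\ref{thm:facts}, every $M_k$ is a positroid. By Theorem~\ref{thm:QR}, $\Omega_{M_k}=\{M_k\}$.

Now let $(N_0,\dots,N_n)\in\Omega_{u,v}$. By Lemma~\ref{lem:history}, $\mu(N_k)=\mu(M_k)$ for all $k$. Taking orthogonal complements gives $R_{vw_0,uw_0}(2)=R_{u,v}(2)=1$, so $(vw_0,uw_0)$ also has only one history. Thus $\mu(N_k^*)=\mu(M_k^*)$. By~\eqref{eq:perm}, $N_k\in\Omega_{M_k}$, and so $N_k=M_k$.
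\end{proof}

By Theorem~\ref{thm:main}(iii), each $M_k$ is represented by a graph in which identifying two vertices gives a graph that represents $M_{k-1}$. Bernstein and Vaduthala~\cite[Proposition 4.20]{BV} showed that such graphs need not fit together along a flag matroid. We close by showing that this failure can be unavoidable within an envelope class.

\begin{prop}\label{prop:three}
Let $u=135246$ and $v=462513$, and let $(M_0,\dots,M_6)\in\Omega_{u,v}$. There are no graphs $\Gamma_4,\Gamma_3,\Gamma_2$, each of the last two obtained from the one before by identifying two vertices, such that $M(\Gamma_k)=M_k$ for $k=2,3,4$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:unique}, the flag matroid is the one in Example~\ref{ex:six}. We may ignore isolated vertices, so $\Gamma_4=K_{2,3}$. To obtain three digons, we must identify its two vertices of degree three. Thus $\Gamma_3$ consists of three digons that share a vertex. Identifying two vertices of $\Gamma_3$ creates either loops or four parallel edges, and $M_2$ has neither.
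\end{proof}

\end{document}
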